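# A NONCOMMUTATIVE EXTENSION OF GRAVITY WITH A FLAT VACUUM

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The Einstein-Hilbert action on the algebra of matrix-valued functions is extended to moving frames which do not commute with the algebra. Central frames give back the truncated Kaluza-Klein theory of Madore and Mourad, and a limit of large matrices gives the untruncated action. For $n\times n$ matrices there is a vacuum which neither theory possesses: Minkowski space with a flat, $SU_n$-invariant internal geometry. It has massless $SU_n$ gauge bosons, zero cosmological constant and an arbitrary gauge coupling. The reduction about it is an Einstein-Yang-Mills-scalar action with no potential, and non-abelian plane waves lift to exact solutions. Stability under general non-central perturbations is not established.

## 1. Introduction

If space-time has an internal structure at very short distances, that structure need not be a manifold. Madore and Mourad$^{1}$ took for it the algebra of $n\times n$ matrices, with the calculus of Dubois-Violette *et al.*$^{2}$ They found that the Einstein-Hilbert action becomes that of Kaluza-Klein theory on $SU_n$, with the massive modes omitted. Their moving frames are central, that is, they commute with all matrices. Centrality of the metric is forced if it must respect both left and right multiplication,$^{3}$ and on this basis Liu and Majid have derived an action of the same kind from the fuzzy sphere.$^{4}$

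A central frame sees only the Lie algebra of derivations, so these models inherit a defect of the classical theory. Einstein gravity cannot be compactified to Minkowski space with a non-abelian isometry group.$^{5,6}$ One has to add matter or higher-curvature terms.$^{7}$ As noted in Ref. 1, the cosmological constant can be made small only together with the gauge coupling.

Non-central metrics have been considered before. Hajac$^{8}$ varied an Einstein action for them on $4\times4$ matrices with two commuting derivations. Arnlind and Hildebrandsson$^{9}$ have determined when they admit a Levi-Civita connection. To our knowledge they have not been used to go beyond the truncated Kaluza-Klein theory.

Here we allow all moving frames with self-adjoint matrix coefficients. The theory of Ref. 1 is then an exact sector of a larger one, and the larger theory has a Minkowski vacuum with unbroken $SU_n$. The reason is that a matrix algebra, unlike a compact manifold, has a moving frame made of exact forms. The existence of this vacuum does not depend on how the factors in the action are ordered.

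Section 2 describes the geometry and Section 3 the action. The flat vacuum and the reduction about it are derived in Section 4, and waves on it in Section 5. In Section 6 we show that the commutative limit of the action is the full Kaluza-Klein action.

## 2. Matrix Geometry

Let $G$ be a compact connected simple Lie group of dimension $m$, acting unitarily on $\mathbb C^N$. Its anti-hermitian generators satisfy
$$[\lambda_a,\lambda_b]=C_{abc}\lambda_c ,\tag{2.1}$$
with $C_{abc}$ totally antisymmetric. The geometry of Ref. 1 is the *fundamental case* $G=SU_n$, $N=n$. There we normalize ${\rm Tr}(\lambda_a\lambda_b)=-\delta_{ab}$, so that $C_{acd}C_{bcd}=2n\delta_{ab}$.

Let $M$ be space-time, ${\cal A}={\cal C}(M)\otimes M_N(\mathbb C)$ and $\tau={\rm Tr}/N$. The derivations $e_A$ are $e_\mu=\partial_\mu$ and $e_a=[\lambda_a,\,\cdot\,]$. The dual forms $\vartheta^A=(dx^\mu,\vartheta^a)$ anticommute with each other and commute with $\cal A$. One has$^{2}$
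$$df=(e_Af)\vartheta^A,\qquad d\vartheta^a=-\tfrac12C_{abc}\vartheta^b\vartheta^c,\qquad \tau(e_af)=0 .\tag{2.2}$$
The same relations hold for functions and left-invariant forms on $M\times G$, with the normalized Haar integral in place of $\tau$.

By a *frame* we mean $D=4+m$ forms
$$\theta^i=E^i_A\vartheta^A ,\tag{2.3}$$
where the $E^i_A\in\cal A$ are self-adjoint and the $DN\times DN$ matrix $E$ is invertible. We write $X^A_i$ for the entries of the inverse. The index $i=(\alpha,r)$ is raised with the Minkowski metric of signature $(-+\cdots+)$. The frame is central if the $E^i_A$ are ordinary functions on $M$.

In the fundamental case put $y^r=i\lambda_r$. The completeness relation $y^rZy^r={\rm Tr}\,Z-Z/n$ gives
$$y^r\lambda_a[\lambda_b,y^r]=-\delta_{ab}.\tag{2.4}$$
Hence the self-adjoint coefficients of $dy^r=[\lambda_a,y^r]\vartheta^a$ form an invertible matrix, with inverse $-y^r\lambda_a$. Relation (2.4) is standard,$^{2,10}$ and is normally used to eliminate the $dy^r$ in favour of the $\vartheta^a$. We use it the other way round and take the $dy^r$ as the frame.

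This frame is closed, so Cartan's structure equations are solved with zero connection and zero curvature. Conjugation by $SU_n$ rotates the $dy^r$ orthogonally. The matrix algebra therefore carries a positive metric which is both flat and $SU_n$-invariant. On a compact manifold exact forms cannot make up a frame, since every function has a critical point.

## 3. Algebraic Kaluza-Klein Theory

Write $d\theta^i=\frac12T^i{}_{AB}\vartheta^A\vartheta^B$. The coefficients $T^i{}_{AB}$ are self-adjoint. Define
$$T^i{}_{jk}=\tfrac12T^i{}_{AB}\big(X^A_jX^B_k-X^A_kX^B_j\big),\qquad t_k=T^i{}_{ki},\tag{3.1}$$
$$Q=\tfrac14T^*_{ijk}T^{ijk}+\tfrac12T^*_{ijk}T^{jik}-t_k^*t^k .\tag{3.2}$$
These are unchanged by a central change of the basis $\vartheta^A$. On a manifold the scalar curvature is$^{11}$
$$R=-Q-2\nabla^kt_k ,\tag{3.3}$$
so $-Q$ is the Einstein-Hilbert Lagrangian in teleparallel form. This form has appeared in noncommutative geometry before, in another setting.$^{12}$

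We also need a volume density. The one implicit in Ref. 1 is
$$\Delta(E)=\frac1{D!}\,\epsilon_{i_1\dots i_D}\epsilon^{A_1\dots A_D}E^{i_1}_{A_1}\cdots E^{i_D}_{A_D},$$
where $\epsilon$ is the permutation symbol. It is self-adjoint, but it need not be invertible: for a frame with $\theta^r=dy^r$ its trace vanishes by Stokes' theorem. The density $\nu=|\det E|^{1/N}$, of the type used in Ref. 8, is positive but always central. We combine the two:
$$\rho=\big(\Delta(E)^2+\nu^2U^*U\big)^{1/2},\qquad U=1-\Delta(X)\Delta(E).\tag{3.4}$$
When the entries of $E$ commute, $U=0$ and $\rho$ is the absolute value of the ordinary determinant. For any unit vector $v$ we have $1\le\|Uv\|+\|\Delta(X)\|\,\|\Delta(E)v\|$, whence
$$\rho^2\ge\big(\nu^{-2}+\|\Delta(X)\|^2\big)^{-1}.\tag{3.5}$$
Thus $\rho$ is positive definite and depends smoothly on the frame. It is covariant under unitary conjugation. If $E$ is multiplied on either side by a central matrix $\psi$, then $\rho$ is multiplied by $|\det\psi|$.

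The action is
$$S=-\sigma\int d^4x\;\tau\big(\rho\,(Q+2\Lambda)\big),\qquad \sigma>0 .\tag{3.6}$$
It is invariant under diffeomorphisms of $M$, under $G$ gauge transformations and under constant Lorentz transformations of the frame. Let $S_{KK}$ be the same expression for a frame on $M\times G$, with the Haar integral in place of $\tau$. By (3.3) this is the untruncated Einstein-Hilbert action, up to a boundary term.

For a central frame the two actions coincide. The frames of Ref. 1 are $\theta^r=\chi^r_a(\vartheta^a-A^a)$, with $\theta^\alpha$ a vierbein on $M$. For them one recovers the result of that paper:
$$S=\sigma\!\int\! d^4x\sqrt{-g}\,e^{s}\Big[R+(\partial s)^2-\tfrac14{\rm tr}(h^{-1}Dh)^2-\tfrac14h_{ab}F^a_{\alpha\beta}F^{b\,\alpha\beta}+R(h)-2\Lambda\Big].\tag{3.7}$$
Here $h=\chi^T\chi$, $e^s=\sqrt{\det h}$, $F=dA+A\wedge A$ with $A=A^a\lambda_a$, and $R(h)$ is the scalar curvature of the left-invariant metric $h$. The agreement extends further.

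*A central frame which is stationary among central frames is stationary among all frames. The Hessian of $S$ at a central frame is a direct sum over the irreducible constituents $W$ of the space of self-adjoint matrices. Each summand is the Hessian of $S_{KK}$ restricted to one copy of $W$ in $L^2(G)$.*

To see this, expand the Lagrangian in $\delta E$. The terms of $U$ of order zero and one contain no product of non-central factors, so they vanish as in the commutative case. Hence $\rho=\pm\Delta(E)$ up to fourth order. The terms of the Lagrangian of first and second order have the form $c(x)\tau(u)$ and $c(x)\tau(uv)$, where $u,v$ are entries of $\delta E$ or $e_A\delta E$. Since $\tau(uv)=\tau(vu)$, the coefficients $c(x)$ are those of $S_{KK}$.

By (2.2) the first-order terms depend only on $\tau(\delta E)$, which proves the first assertion. For the second, choose the constituents $W$ mutually orthogonal, and a unit vector $\xi$ in each. By Schur orthogonality the map
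$$w\mapsto(\dim W)^{1/2}\,\tau(\xi\,gwg^{-1})$$
is an isometry of $W$ into $L^2(G)$. It carries the $e_a$ to the left-invariant vector fields, and so identifies the second-order terms.

The central sector has no Minkowski vacuum, and neither has the untruncated theory. Indeed, let $w^2\eta+h$ be an Einstein metric on $\mathbb R^4\times K$ with constant $c$, where $K$ is compact and connected. The space-time components of the field equations read $\nabla^2w^4=-4cw^4$. Integration over $K$ gives $c=0$, and then $w$ is constant and $h$ is Ricci-flat.$^{6}$ By Bochner's theorem$^{5}$ all Killing fields of $h$ are parallel, and so commute. This excludes every left-invariant metric on $G$.

In the fundamental case, define Newton's constant and the gauge coupling by the terms $R/16\pi G_4$ and ${\rm Tr}(F_{\alpha\beta}F^{\alpha\beta})/2g^2$ of the Lagrangian. The symmetric vacuum $h_{ab}=\ell^2\delta_{ab}$ of (3.7) has Einstein constant $\Lambda_4=n/2\ell^2$ and $g^2=32\pi G_4/\ell^2$. Therefore
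$$G_4\Lambda_4=\frac{n\,g^2}{64\pi}.\tag{3.8}$$
We now find a vacuum which is not subject to this relation.

## 4. The Flat Vacuum

In this section and the next we take the fundamental case with $\Lambda=0$. For $\ell>0$ consider the frame on $M=\mathbb R^4$ given by
$$\theta^\alpha=dx^\alpha,\qquad\theta^r=\ell\,dy^r .\tag{4.1}$$
It is invariant under the Poincaré group and under $SU_n$, each accompanied by a constant transformation of the frame. Since $Q$ is quadratic in $d\theta^i$, and $d\theta^i=0$, it solves all the field equations of (3.6).

One might suspect that this depends on the ordering in (3.2), or on the omission of the divergence in (3.3). It does not.

*Let $\cal L$ be any real Lagrangian density which is smooth near (4.1) in $E$ and finitely many of its derivatives, with no explicit dependence on $x$. Suppose it is invariant under Lorentz transformations of $x$, constant $O(1,D-1)$ transformations of the frame, conjugation by $SU_n$ and complex conjugation of matrices. If $\cal L$ vanishes on closed frames, then (4.1) is a stationary point of $\int\cal L$.*

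The proof uses the principle of symmetric criticality.$^{13}$ The background has constant coefficients, so the Euler-Lagrange expression is the derivative of $\cal L$ along constant $\delta E$. This is a linear form on a finite-dimensional space. It is invariant under the Lorentz group, $SU_n$ and complex conjugation, each combined with the transformation of the frame which restores (4.1). The representation is completely reducible, so it suffices to consider invariant $\delta E$.

Lorentz invariance removes $\delta E^\alpha_a$ and $\delta E^r_\mu$. With $SU_n$ invariance it gives $\delta\theta^\alpha=c_0\,dx^\alpha$. What remains is $\delta E^r_a=\beta(y^r,\lambda_a)$, with $\beta$ an equivariant bilinear map whose values are self-adjoint. Every such map has the form
$$\beta(z,w)=c_1[w,z]+ic_2(wz+zw)+ic_3{\rm Tr}(wz)$$
with real coefficients. Invariance under complex conjugation means $\beta(\bar z,\bar w)=\overline{\beta(z,w)}$, and leaves only the first term. Thus $\delta\theta^r=c_1dy^r$. The invariant variations keep the frame closed, so $\cal L$ vanishes along them. This completes the proof.

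Next we perform the reduction of Ref. 1 about the new vacuum. Let $\theta^\alpha$ be any vierbein on $M$, and put
$$\theta^r=\phi^r_s\,Dy^s,\qquad Dy^s=dy^s-[A,y^s]=[\lambda_a,y^s]\,(\vartheta^a-A^a).\tag{4.2}$$
Here $\phi$ is a real invertible $m\times m$ matrix of functions on $M$. Let $\tilde A$ be the antisymmetric matrix $\tilde A_{rs}=A^aC_{ars}$. The Jacobi identity gives $d(Dy^r)=\tilde A_{rs}Dy^s-[F,y^r]$, and so
$$d\theta^r=L^r{}_s\,\theta^s-\phi^r_s[F,y^s],\qquad L=(d\phi+\phi\tilde A)\phi^{-1}.$$

In the central basis $(\theta^\alpha,\vartheta^a-A^a)$ the matrix $E$ is block diagonal. Besides the four-dimensional $T^\alpha{}_{\beta\gamma}$, the only non-zero components (3.1) are
$$T^r{}_{\alpha\beta}=-\phi^r_s[F_{\alpha\beta},y^s],\qquad T^r{}_{\alpha s}=-T^r{}_{s\alpha}=L_\alpha{}^r{}_s .$$
In particular $T^r{}_{st}=0$, whereas for a central frame these components are the structure constants.

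Set $h=\phi^T\phi$, $e^s=\sqrt{\det h}$ and $Dh=dh+[h,\tilde A]$. Then ${\rm tr}\,L=ds$ and $\phi^T(L+L^T)\phi=Dh$. If $Q_4$ and $t_\alpha$ denote the four-dimensional quantities, (3.2) gives
$$\tau(Q)=Q_4-2t^\alpha\partial_\alpha s-(\partial s)^2+\tfrac14{\rm tr}(h^{-1}Dh)^2+\tfrac14\kappa_{ab}F^a_{\alpha\beta}F^{b\,\alpha\beta},$$
$$\kappa_{ab}=h_{st}\,\tau\big([\lambda_a,y^s][\lambda_b,y^t]\big)=\frac1n\,h_{st}C_{asc}C_{btc}.$$
The matrix $\kappa$ is positive definite, because no non-zero element of $su_n$ commutes with all the $y^s$.

The covariance of the density gives $\rho=\rho_0\sqrt{-g}\,e^s$, where $\rho_0$ is its value on (4.1) at $\ell=1$. Conjugation by $SU_n$ changes the matrix $E$ of that frame only by central orthogonal factors. So $\rho_0$ commutes with $SU_n$ and is a positive number. We now use (3.3) in four dimensions and integrate by parts. The terms in $t^\alpha\partial_\alpha s$ cancel, and we obtain our main formula:
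$$S=\sigma\rho_0\!\int\! d^4x\sqrt{-g}\,e^{s}\Big[R+(\partial s)^2-\tfrac14{\rm tr}(h^{-1}Dh)^2-\tfrac14\kappa_{ab}F^a_{\alpha\beta}F^{b\,\alpha\beta}\Big].\tag{4.3}$$

The fields are those of (3.7), but the potential is identically zero. Rescaling the metric to $e^sg_{\mu\nu}$ brings the action to Einstein form and changes $(\partial s)^2$ into $-\frac12(\partial s)^2$. All kinetic terms in (4.3) then have the physical sign. At $h_{ab}=\ell^2\delta_{ab}$ one has $\kappa_{ab}=2\ell^2\delta_{ab}$, and
$$\Lambda_4=0,\qquad 16\pi G_4=\frac1{\sigma\rho_0\ell^m},\qquad g^2=\frac{16\pi G_4}{\ell^2}.\tag{4.4}$$
In contrast with (3.8), $G_4$ and $g$ take any positive values while the cosmological constant vanishes.

Other gauge groups can be obtained in the same way. In an irreducible representation $V_p$ of highest weight $p$, the matrix $[\lambda_a,y^r]=iC_{arb}\lambda_b$ acts on the tensor product of the adjoint representation with $V_p$. On a constituent of highest weight $p+w$, with $w$ a root or zero, it is a fixed non-zero multiple of $c(p+w)-c(p)-c({\rm adj})$, where $c$ is the quadratic Casimir. This never vanishes if $p$ is far enough from the walls of the Weyl chamber. The vacuum (4.1) and the reduction (4.3), with the first expression for $\kappa$, therefore exist for every compact simple group.

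## 5. Massless Modes and Plane Waves

The frames (4.2) are only a subset of all frames. Mixing with the remaining modes could in principle give the gauge bosons a mass. In the fundamental case it does not.

*Let $a$ be an $su_n$-valued solution of the free Maxwell equations. Then $\delta\theta^r=-\ell[a,y^r]$ solves the complete linearized field equations about (4.1). So does every central transverse traceless gravitational wave.*

Since $d\theta^i=0$ in the background, the quadratic action is a constant multiple of $\int\tau(Q)$, evaluated on $d\delta\theta^i$ with the background $X^a_r=-y^r\lambda_a/\ell$. Consider a perturbation whose components $T_{ijk}$ are self-adjoint and satisfy $t_k=0$. Its cross term with an arbitrary perturbation $E'$ of compact support is
$$\int d^4x\;{\rm Re}\,\tau\big(\tfrac12T_{ijk}T'^{\,ijk}+T_{ijk}T'^{\,jik}\big).\tag{5.1}$$
For the gravitational wave this involves only $\tau(E'^{\,\alpha}_\mu)$. It reduces to the four-dimensional expression, which vanishes.

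For the gauge field, with $f=da$, we have
$$T_{r\alpha\beta}=-\ell[f_{\alpha\beta},y^r]=-E^r_b\,f^b_{\alpha\beta},\qquad T_{r\alpha s}=a^c_\alpha C_{crs}.$$
The terms of (5.1) containing $T'_{r\alpha s}$ cancel, because $C_{crs}$ is antisymmetric. There remains the integral of
$${\rm Re}\,\tau\big(\tfrac12T^{r\alpha\beta}T'_{r\alpha\beta}+T^{r\alpha\beta}T'_{\alpha r\beta}+a^{c\alpha}C_{crs}T'_{\alpha rs}\big).\tag{5.2}$$

The first term integrates to zero by the Maxwell equations. In the second,
$$T'_{\alpha r\beta}=(e_aE'_{\alpha\beta}-\partial_\beta E'_{\alpha a})X^a_r .$$
The part with $\partial_\beta$ again integrates to zero. The other part is $-f^{a\,\alpha\beta}\tau(e_aE'_{\alpha\beta})=0$, since $X^a_rE^r_b=\delta^a_b$.

The third term is the one which could produce a mass. By (2.4),
$$C_{crs}X^a_rX^b_s=\ell^{-2}\,y^r\lambda_a[\lambda_c,y^r]\lambda_b=-\ell^{-2}\delta_{ac}\lambda_b .$$
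This is anti-hermitian, while $T'_{\alpha ab}$ is self-adjoint. The real part of the trace therefore vanishes, and the assertion is proved.

The gauge bosons also exist at finite amplitude. Write the Minkowski metric as $2dx^+dx^-+dz^Idz^I$ and consider
$$\theta^+=dx^+,\quad\theta^-=dx^-+H\,dx^+,\quad\theta^I=dz^I,\quad\theta^r=\ell\big(dy^r-[a,y^r]\,dx^+\big).\tag{5.3}$$
Here $a(x^+,z)$ takes values in $su_n$ and $H(x^+,z)$ is self-adjoint.

*If $a$ is a harmonic polynomial in $z$, with arbitrary smooth dependence on $x^+$, there is an $H$ for which (5.3) solves all the field equations of (3.6).*

For $a$ linear in $z$ these are Coleman's non-abelian plane waves,$^{14}$ here with their gravitational field.

The frame (5.3) is invertible for all $a$ and $H$, so the field equations are smooth functions of $a$, $H$ and their derivatives. The boosts $x^\pm\to c^{\pm1}x^\pm$, accompanied by the same boost of the frame, are symmetries and preserve the form (5.3). They assign weight 1 to $a$ and to $\partial_+$, and weight 2 to $H$. Each field equation is homogeneous of weight at most 2. The only one of weight 2 is conjugate to $\delta\theta^+=H'dx^-$.

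A smooth homogeneous function of variables of positive weight is a polynomial. Its constant terms vanish here because (4.1) is a solution. The terms linear in $a$ vanish because $a\,dx^+$ solves the Maxwell equations. Only the equation of weight 2 survives. It contains a term linear in $H$ and a term quadratic in $a$ and its $z$-derivatives.

To find the linear term, write $H=\tau(H)+h_ry^r$. The perturbation $\delta\theta^-=H\,dx^+$ has $t_k=0$ and
$$T^-{}_{I+}=\partial_IH,\qquad T^-{}_{r+}=h_r/\ell .$$
With the same notation for $H'$, the integrand of (5.1) is $2\tau(\partial_IH\,\partial_IH')+2h_rh'_r/\ell^2$. Since $\tau(y^ry^s)=\delta^{rs}/n$, the surviving equation is
$$\partial_I\partial_IH-\frac n{\ell^2}\big(H-\tau(H)\big)=J ,\tag{5.4}$$
where $J$ is self-adjoint and polynomial in $z$. Both $\partial_I\partial_I$ and $\partial_I\partial_I-n/\ell^2$ map the polynomials onto themselves. Hence (5.4) has a solution.

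## 6. The Commutative Limit

It remains to justify calling (3.6) an Einstein-Hilbert action away from the central frames. We keep $G$ fixed and enlarge the representation, using the cut-off regular representation employed by Kawai *et al.*$^{15}$ for scalar and gauge fields.

Let $P$ project $L^2(G)$ onto the isotypic components of highest weight $|p|\le k$. Take its range as $\mathbb C^N$, with $G$ acting by right translations. To a function $f$ on $M\times G$ associate the matrix function $\hat f=PfP$. Then
$$e_A\hat f=\widehat{e_Af},\qquad\tau(\hat f)=\int_Gf .\tag{6.1}$$
The second equation holds because $f\mapsto\tau(\hat f)$ is translation invariant and normalized.

We work over a compact region of a chart of $M$. Let $E$ be a smooth frame on $M\times G$ such that $\hat E^{-1}$ exists and is bounded independently of $k$. Every metric for which the surfaces $x^0={\rm const}$ are space-like has such a frame, namely the one built from the lapse, the shift and the positive square root of the spatial metric. For this frame $\hat E$ is block triangular, and its diagonal blocks are bounded below by the same positive constants as those of $E$.

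*As $k\to\infty$,*
$$S[\hat E]=S_{KK}[E]+O(1/k).\tag{6.2}$$
*The same holds for each variation of $S$ along $\widehat{\delta E}_1,\dots,\widehat{\delta E}_j$ and the corresponding variation of $S_{KK}$.*

We begin with an estimate of Szegő type.$^{16}$ Suppose $f$ lies in the isotypic component of highest weight $q$. Multiplication by $f$ increases $|p|$ by at most $|q|$. So $(1-P)fP$ vanishes except on the components with $k-|q|<|p|\le k$. By Weyl's dimension formula these have total dimension at most $C(1+|q|)k^{m-1}$, while $N\ge ck^m$.

Let $\|u\|_1=\tau(|u|)$. Summing the rapidly convergent Peter-Weyl series of a smooth function $f'$, we obtain
$$\|\widehat{ff'}-\hat f\hat f'\|_1=\|Pf(1-P)f'P\|_1=O(1/k).\tag{6.3}$$
Write $u\simeq f$ if the matrices $u$ are bounded in operator norm and $\|u-\hat f\|_1=O(1/k)$, uniformly in $x$. By (6.3) this relation is preserved by sums, products and adjoints.

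The identity $\hat E^{-1}-\hat X=\hat E^{-1}(1-\hat E\hat X)$ shows that $\hat E^{-1}\simeq X$. Hence $Q$, $\Delta(E)$ and $U$, computed from $\hat E$, are $\simeq$ their classical values. So are all their variations, since $\delta X=-X\,\delta E\,X$. In particular $U$ and its variations are $\simeq0$. The number $\nu$ and its variations are bounded, because $\delta\nu=\nu\,{\rm Re}\,\tau(X^A_i\delta E^i_A)$. It follows that $\rho^2\simeq\rho_{cl}^2$ together with all variations, where $\rho_{cl}$ is the classical density.

To take the square root, note that for $u,v\ge c>0$ the equation $uY+Yv=Z$ has the unique solution
$$Y=\int_0^\infty e^{-tu}Ze^{-tv}\,dt .$$
Thus $Y$ is bounded by $Z/2c$ in both norms. By (3.5) and $\nu\ge\|\hat E^{-1}\|^{-D}$, the matrix $\rho$ has a lower bound independent of $k$, and so has $\hat\rho_{cl}$. Applying the estimate to
$$\rho(\rho-\hat\rho_{cl})+(\rho-\hat\rho_{cl})\hat\rho_{cl}=\rho^2-(\hat\rho_{cl})^2$$
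gives $\rho\simeq\rho_{cl}$.

The $j$-th variation of $\rho$ satisfies $\rho\,\delta^j\rho+\delta^j\rho\,\rho=Z_j$, where $Z_j$ is built from $\delta^j(\rho^2)$ and lower variations. By (6.3), $\widehat{\delta^j\rho_{cl}}$ satisfies the same equation up to a term $\simeq0$, once the lower variations have been treated. Induction gives $\delta^j\rho\simeq\delta^j\rho_{cl}$. Taking the trace and using (6.1) proves the assertion.

The field equations and every vertex of the untruncated Kaluza-Klein theory are therefore limits of those of (3.6).

## 7. Conclusion

The gravitational action on matrix-valued functions has been extended to all frames. The truncated Kaluza-Klein theory is an exact sector of it, and the untruncated action is a limit. The matrix algebra also has a flat invariant geometry which no compact manifold can imitate. This gives a Minkowski vacuum of pure gravity with massless $SU_n$ gauge bosons, and removes the relation between the cosmological constant and the gauge coupling.

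Several questions remain open. The vacuum is independent of the ordering, but Sections 4 and 5 compute the couplings and waves for the particular action (3.6). That action is not invariant under local Lorentz transformations of a general non-central frame. We do not claim that every solution of (4.3) lifts to the full theory. Nor have we shown that the modes outside (4.2) are stable or free of ghosts, and the known obstructions to interacting multiplets of gravitons$^{17}$ make this doubtful at finite $n$. Finally, (6.2) concerns the action and its variations, and does not assert the convergence of exact solutions.
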